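# A parity proof of the structure of $\mathrm{KL}_k(\mathfrak{sl}_{2n})$ at level $k=-\frac{2n+1}{2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović, Creutzig, Perše and Vukorepa proved that, for even $m\ge4$, the category $\mathrm{KL}_{-(m+1)/2}(\mathfrak{sl}_m)$ is a semisimple rigid braided tensor category whose simple objects are simple currents. Their proof is an induction on $m$ through minimal $W$-algebras. We give a direct proof for all even $m$ at once. A congruence modulo $2$ classifies the simple modules, and a comparison of graded dimensions bounds the length of highest weight modules. Their theorem on minimal $W$-algebras is then deduced.

## 1. Introduction

Throughout, $m\ge4$ is even, $k=-\frac{m+1}2$, and $L=L_k(\mathfrak{sl}_m)$ is the simple affine vertex algebra. Let $\mathrm{KL}_k=\mathrm{KL}_k(\mathfrak{sl}_m)$ be the category of grading-restricted generalized $L$-modules of finite length. For $i\ge0$ put
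$$U_i=L_k(i\omega_1),\qquad U_{-i}=L_k(i\omega_{m-1}).$$
The lowest conformal weight of $U_i$ is $i^2/m+|i|$. Let $F^\kappa_\mu$ be the Fock module of charge $\mu$ for a Heisenberg field of level $\kappa$. Its lowest conformal weight is $\mu^2/2\kappa$. Let $\mathcal M=\mathcal M_0$ be the singlet algebra of central charge $-2$, and let $\mathcal M_i$, $i\in\mathbb Z$, be its atypical simple modules.

We prove both main theorems of [ACPV].

**Theorem A.** *The $U_i$, $i\in\mathbb Z$, are exactly the simple objects of $\mathrm{KL}_k$. They all occur in the decomposition of the conformal embedding $\mathfrak{gl}_m\subset\mathfrak{sl}_{m+1}$:*
$$L_k(\mathfrak{sl}_{m+1})\cong\bigoplus_{i\in\mathbb Z}U_i\otimes F_i^{-m/2}.$$
*The category $\mathrm{KL}_k$ is a semisimple rigid braided tensor category, with $U_i\boxtimes U_j\cong U_{i+j}$. Every grading-restricted generalized $L$-module is a direct sum of modules $U_i$.*

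**Theorem B.** *Put $\ell=-\frac m{m+2}$. The simple minimal $W$-algebra $W=W_{k-1}(\mathfrak{sl}_{m+2},\theta)$ is a simple current extension of a conformal subalgebra $L\otimes F_0^\ell\otimes\mathcal M$:*
$$W\cong\bigoplus_{i\in\mathbb Z}U_i\otimes F_i^\ell\otimes\mathcal M_i .$$
*If $E$ is a highest weight module in $\mathrm{KL}_{k-1}(\mathfrak{sl}_{m+2})$, then its reduction $H_\theta(E)$ is a simple $W$-module, induced from $L\otimes F^\ell_{-\ell s}\otimes\mathcal M_s$ for some $s\in\mathbb Z$.*

### Previous work

The branching rule in Theorem A is due to Adamović, Kac, Möseneder Frajria, Papi and Perše [AKMPP]. The case $m=4$ of Theorem A was proved in [APV1] from a long explicit singular vector. The corresponding vector for $m=6$ was computed in [APV2].

The only proof for all even $m$ that I know is the induction in [ACPV], whose base case is [APV1]. Each inductive step identifies $W$ and lists its ordinary modules using the representation theory of $\mathcal M$. It then decides, by conformal weights and fusion rules, which of these modules are quantum Hamiltonian reductions.

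More recently, Jin [J] determined the weights of generators of the maximal ideal in type $A$ at all levels, but did not classify modules. McRae [M2] proved a general rigidity theorem, and announced for a later paper semisimplicity and rigidity whenever $k+h^\vee\in\mathbb Q_{>0}$. These statements do not give the simple objects or their fusion rules, and we do not use them.

### What is new

The new contribution is the proof, which rests on two elementary arguments.

1. **Parity (§3).** A certain operator on the top of any simple module is visibly symmetric in two indices $b,d$, and it is congruent to $e_{ab}e_{cd}$ modulo $2$. This forces the highest weight to be $i\omega_1$ or $i\omega_{m-1}$.
2. **Growth (§4).** Each $U_i$ grows at least as fast as $L$, while a highest weight module with top $P$ grows at most $\dim P$ times as fast. So its length is at most $\dim P$.

The proof of Theorem A needs no induction on $m$, no base case, no $W$-algebra, no singlet algebra and no Hamiltonian reduction. We also reprove the branching rule, since it follows from the same computation. For Theorem B we use the coset proposed in [ACPV, §5]. No result of [ACPV], [APV1] or [AKMPP] is assumed.

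### What is quoted for Theorem A

We need two general theorems on tensor structures. Both are also used in [ACPV].

**(T1)** [CY, Theorem 3.10]. If every grading-restricted generalized Verma module for a simple affine vertex operator algebra $L_k(\mathfrak g)$ has finite length, then $\mathrm{KL}_k(\mathfrak g)$ is a vertex and braided tensor category.

**(T2)** [M1]; see also [CKLR]. Let $U(1)$ act on a simple vertex operator algebra $V$ with nonzero eigenspaces $V_i$, $i\in\mathbb Z$. If the $V_i$ lie in a vertex tensor category of $V_0$-modules, then $V_i\boxtimes V_j\cong V_{i+j}$.

Fock modules of real charge form a semisimple vertex tensor category with $F_\mu\boxtimes F_\nu\cong F_{\mu+\nu}$ [CKLR, Theorem 2.3]. The Deligne product of a locally finite vertex tensor category with a semisimple one is a vertex tensor category, with $\boxtimes$ computed factorwise [CKM, Theorem 5.5].

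We also use three textbook facts [LL, Z]. We identify a current $x$ with $x(-1)\mathbf 1$.

**(F1)** For a current $x$,
$$(x(-1)Y)_{(n)}=\sum_{j\ge0}\big(x(-1-j)Y_{(n+j)}+Y_{(n-1-j)}x(j)\big).$$
If $Y=x_1(-n_1)\cdots x_r(-n_r)\mathbf 1$ with all $n_i\ge1$, then $Y_{(-1)}$ equals $x_1(-n_1)\cdots x_r(-n_r)$ plus a combination of products of $r$ modes, each containing a nonnegative mode. So $Y_{(-1)}$ acts on PBW monomials by concatenation, modulo shorter monomials.

**(F2)** If a simple conformal vertex algebra $V=\bigoplus V_i$ is graded by a charge, then each nonzero $V_i$ is a simple $V_0$-module. Indeed, for any $w\neq0$ the vectors $Y_{(n)}w$ span $V$.

**(F3)** Let $o(Y)$ be the action of $Y_{(\operatorname{wt}Y-1)}$ on the top, that is, the lowest conformal weight space, of a module. For a current $x$ and $n\ge0$,
$$o(x(-n-1)Y)=(-1)^no(Y)\,x,\qquad o(\partial Y)=-(\operatorname{wt}Y)\,o(Y).$$
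For $X$ of weight $2$, Zhu's product formula reads
$$o(X)o(Y)=o\big(X_{(-1)}Y+2X_{(0)}Y+X_{(1)}Y\big).$$

## 2. A recursion in $L_k(\mathfrak{sl}_{m+1})$

Let $V=L_k(\mathfrak{sl}_{m+1})$. For $0\le a,b\le m$, let $e_{ab}$ be the traceless part of the $(a,b)$ matrix unit. The $e_{ab}$ with $a,b\ge1$ form a standard basis of a copy of $\mathfrak{gl}_m$. Unless stated otherwise, matrix indices lie in $\{1,\dots,m\}$. Put
$$u_a=e_{a0},\qquad v_a=e_{0a},\qquad h=\sum_ae_{aa}=-e_{00},\qquad x_{ab}=e_{ab}-\delta_{ab}h .$$
The field $h$ has level $-m/2$, and $u_a$, $v_a$ have $h(0)$-charges $1$, $-1$. Let $V_i$ be the subspace of charge $i$.

Define $B^n_{ab}=u_a(-n)v_b\in V_0$. Then
$$B^0_{ab}=e_{ab}+\delta_{ab}h,\qquad B^{-1}_{ab}=k\delta_{ab}\mathbf 1,\qquad B^n_{ab}=0\quad(n\le-2).$$

**Lemma 1.** *For $n\ge0$,*
$$\Big(\frac{n(m-1)}2-1\Big)B^{n+1}_{ab}+\delta_{ab}\sum_lB^{n+1}_{ll}=\sum_l\sum_{j=0}^{n+1}x_{al}(-1-j)B^{n-j}_{lb}.\tag{1}$$

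*Proof.* We first check the known quadratic relation of $V$ (cf. [P]). For $0\le a,b\le m$, the vectors
$$q_{ab}=\sum_{l=0}^me_{al}(-1)e_{lb}+k\,e_{ab}(-2)\mathbf 1$$
transform under $\mathfrak{sl}_{m+1}$ like the matrix units. For $a\ne b$,
$$e_{ba}(1)q_{ab}=(m+1)e_{bb}+k(e_{bb}+e_{aa})+k(e_{bb}-e_{aa})=0 .$$
So $q_{ab}$ is a singular vector for a choice of positive roots in which $e_{ab}$ is the highest root vector. Since $V$ is simple, $q_{ab}=0$. In particular, for $a\ge1$,
$$0=q_{a0}=\sum_lx_{al}(-1)u_l-\frac{m-1}2\,\partial u_a .$$
Apply $(q_{a0})_{(-n)}$ to $v_b$. Formula (1) follows from (F1) and
$$x_{al}(0)v_b=\delta_{al}v_b-\delta_{ab}v_l,\qquad x_{al}(j)v_b=0\ \ (j\ge1),\qquad(\partial u_a)_{(-n)}=n\,u_a(-n-1).\qquad\square$$

**Lemma 2.** *The operators $u_1(-1)$ and $v_1(-1)$ are injective on $V$.*

*Proof.* The vectors killed by a power of $u_1(-1)$ form a submodule, because $\operatorname{ad}u_1(-1)$ is nilpotent on the affine Lie algebra. This submodule does not contain $\mathbf 1$, because $k<0$ and
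$$v_1(1)u_1(-1)^n\mathbf 1=n(k-n+1)\,u_1(-1)^{n-1}\mathbf 1.$$
Hence it is zero. The same argument applies to $v_1(-1)$. $\square$

**Proposition 3** ([AKMPP]). *The subalgebra $V_0$ is generated by $\mathfrak{gl}_m$, the embedding is conformal, and $V_i\cong U_i\otimes F_i^{-m/2}$. In particular, every $U_i$ is an $L$-module.*

*Proof.* Let $K\subset V_0$ be the subalgebra generated by $\mathfrak{gl}_m$. The left side of (1) is the image of the matrix $B^{n+1}$ under a map $X\mapsto cX+(\operatorname{tr}X)I$, with $c=-1$ or $c>0$. This map has eigenvalues $c$ and $c+m$, so it is invertible. By induction on $n$, all $B^n_{ab}$ lie in $K$. Applying $\partial$ repeatedly, we see that all $u_a(-r)v_b(-s)\mathbf 1$ lie in $K$.

Modulo shorter monomials, a monomial of charge zero can be reordered into factors $e_{ab}(-r)$ and $u_a(-r)v_b(-s)$. By (F1) and induction on length, $K=V_0$.

By (F2) and Lemma 2, each $V_i$ is now a simple $\widehat{\mathfrak{gl}}_m$-module. Its top has weight $|i|$ and is spanned by the monomials of degree $|i|$ in the commuting operators $u_a(-1)$, or $v_a(-1)$ if $i<0$. So the top is $\operatorname{Sym}^{|i|}\mathbb C^m$ or its dual, which identifies $V_i$. Finally, the difference of the two Sugawara vectors is a singular vector of weight $2$ in $V_0$, hence zero. $\square$

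## 3. The simple modules, by parity

Take a simple object of $\mathrm{KL}_k$, and represent its highest weight by integers $\lambda_1\ge\dots\ge\lambda_m$. Tensor it with the Fock module of charge $\sum_a\lambda_a$. The result is a $V_0$-module whose top $P$ is the simple $GL_m$-module of highest weight $\lambda$. The map $o:V_0\to\operatorname{End}P$ is $\mathfrak{gl}_m$-equivariant, hence $GL_m$-equivariant.

Let $R$ be the ring of rational numbers with odd denominator. Let $\mathcal E\subset\operatorname{End}P$ be the unital $R$-algebra generated by the $e_{ab}$.

**Lemma 4.** *Let $a,b,c,d$ be distinct, and put $Q=u_a(-1)u_c(-1)v_b(-1)v_d\in V_0$. Then*
$$4\,o(Q)\in e_{ab}e_{cd}+2\mathcal E .$$

*Proof.* Write $B=B^1$ and $C=B^2$. Since $m$ is even, the integers $2k$, $m-1$ and $m-3$ are odd. For any indices $i,j$, formula (1) with $n=0$ and (F3) give
$$o(B_{ij})-\delta_{ij}\sum_lo(B_{ll})\in k\,x_{ij}+\mathcal E .$$
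Taking the trace and dividing by $1-m$, we get $\sum_lo(B_{ll})\in\frac12\mathcal E$. Hence all $o(B_{ij})$ lie in $\frac12\mathcal E$. Formula (1) with $n=1$ then gives $\frac{m-3}2\,o(C_{ij})\in\frac12\mathcal E$ for $i\neq j$. Thus
$$2\,o(B_{ij})\in e_{ij}+2\mathcal E,\qquad o(C_{ij})\in\mathcal E\qquad(i\ne j).\tag{2}$$

Since $a,b,c,d$ are distinct, the positive modes of $u_a$ and $v_b$ kill $B_{cd}$, and
$$u_a(0)B_{cd}=e_{ad}(-1)u_c,\qquad v_b(0)B_{cd}=-e_{cb}(-1)v_d .$$
So (F1) gives
$$\begin{aligned}
(B_{ab})_{(-1)}B_{cd}&=Q-e_{cb}(-2)B_{ad}-e_{cb}(-1)C_{ad}+e_{ad}(-1)\,v_b(-2)u_c,\\
(B_{ab})_{(0)}B_{cd}&=-e_{cb}(-1)B_{ad}+e_{ad}(-1)\,v_b(-1)u_c,\\
(B_{ab})_{(1)}B_{cd}&=-e_{ad}(-1)e_{cb}.
\end{aligned}$$
Here
$$v_b(-1)u_c=B_{cb}-e_{cb}(-2)\mathbf 1,\qquad v_b(-2)u_c=\partial B_{cb}-C_{cb}-e_{cb}(-3)\mathbf 1 .$$
By (2) and (F3), $o$ sends every term on the right other than $Q$ into $\frac12\mathcal E$. Zhu's product formula therefore gives
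$$o(Q)\in o(B_{ab})o(B_{cd})+\tfrac12\mathcal E.$$
Multiply by $4$ and use (2). $\square$

The vector $Q$ is symmetric in $b,d$, and also in $a,c$. In particular, the minor $e_{ab}e_{cd}-e_{ad}e_{cb}$ lies in $2\mathcal E$. At level $-1$ these minors vanish exactly, which is the basis of the classification in [AP]. We now show that the congruence in Lemma 4 is enough.

**Proposition 5.** *Every simple object of $\mathrm{KL}_k$ is some $U_i$.*

*Proof.* Let $w\in P$ be a highest weight vector, and put $n_i=\lambda_i-\lambda_{i+1}\ge0$. Since $\lambda\in\mathbb Z^m$, the PBW theorem shows that $\mathcal Ew$ is spanned over $R$ by the ordered monomials in the $e_{ab}$, $a>b$, applied to $w$. Any order may be used.

*Step 1: $n_in_j=0$ whenever $j\ge i+2$.*

Take $(d,c,b,a)=(i,i+1,j,j+1)$ and $y=e_{ab}e_{cd}w$. The minor lies in $2\mathcal E$ and $e_{cb}w=0$, so $y\in2\mathcal Ew$. But $y$ is the only ordered monomial of its weight, so $y\in2Ry$. Since $1\notin2R$, we get $y=0$. Hence $n_in_jw=e_{ba}e_{dc}y=0$.

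*Step 2: $n_j=0$ for $2\le j\le m-2$.*

Take $(d,b,c,a)=(j-1,j,j+1,j+2)$, and put
$$y=e_{ab}e_{cd}w,\qquad y'=e_{ad}e_{cb}w .$$
By Step 1, one of the following cases holds.

- $n_{j-1}=0$, so $e_{bd}w=0$. Let $\sigma\in GL_m$ be the transposition $(b\ d)$, and put $z=e_{cb}e_{cd}e_{ac}w$.
- $n_{j+1}=0$, so $e_{ac}w=0$. Let $\sigma$ be the transposition $(a\ c)$, and put $z=e_{ab}e_{cb}e_{bd}w$.

Order the monomials with the operator that kills $w$ on the far right, and with the factors of $z$ as written. Then $y,y',z$ are the only ordered monomials of their weight that can be nonzero. By Lemma 4,
$$4\,o(Q)w=ry+r'y'+r''z,\qquad r\in1+2R,\quad r',r''\in2R .$$
The relevant $\mathfrak{sl}_2$ kills $w$, so $\sigma w=\varepsilon w$ with $\varepsilon=\pm1$. The operator $\varepsilon\sigma$ exchanges $y$ and $y'$, and fixes $z$. It also fixes $o(Q)w$, because $\sigma Q=Q$. Hence $(r-r')(y-y')=0$, and so $y=y'$. On the other hand,
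$$e_{ba}e_{dc}\,y=(n_{j-1}+n_j)(n_j+n_{j+1})\,w,\qquad e_{ba}e_{dc}\,y'=-e_{ba}e_{ac}e_{cb}\,w=-n_jw .$$
Comparing signs gives $n_j=0$.

So only $n_1$ and $n_{m-1}$ can be nonzero. Since $m\ge4$, Step 1 shows that one of them vanishes. $\square$

## 4. Finite length, and the proof of Theorem A

**Lemma 6.** *Let $M$ be an $L$-module that is a quotient of the Weyl module induced from a finite-dimensional simple $\mathfrak{sl}_m$-module $P$. Then $M$ has length at most $\dim P$.*

*Proof.* For a highest weight module $N$, write $\chi_N(t)=\sum_{n\ge0}\dim N(n)\,t^n$, with the top placed in degree $0$. By PBW, all the series below converge for $0<t<1$. We compare their values on this interval.

By (F1) and induction on the length of monomials, the degree-preserving map
$$L\otimes P\to M,\qquad Y\otimes p\mapsto Y_{(-1)}p,$$
is surjective. Hence
$$\chi_M(t)\le(\dim P)\,\chi_L(t).\tag{3}$$

By Lemma 2, $u_1(-1)^i$ (or $v_1(-1)^{-i}$ if $i<0$) is an injection $V_0\to V_i$. It preserves degree, because the top of $V_i$ has weight $|i|$. So $\chi_{V_i}(t)\ge\chi_{V_0}(t)$. Dividing by the Fock character $\prod_{n\geq1}(1-t^n)^{-1}$ gives
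$$\chi_{U_i}(t)\ge\chi_L(t).\tag{4}$$

Suppose that $M$ has a chain of submodules with $r$ nonzero successive quotients. Each quotient contains a highest weight vector, so it has a simple subquotient. By Proposition 5, these subquotients are modules $U_i$. Let their tops lie in degrees $d_1,\dots,d_r$ of $M$. Then (3) and (4) give
$$(t^{d_1}+\dots+t^{d_r})\,\chi_L(t)\le\chi_M(t)\le(\dim P)\,\chi_L(t).$$
Divide by $\chi_L(t)$ and let $t\to1$ to get $r\le\dim P$. $\square$

**Proof of Theorem A.** Propositions 3 and 5 give the branching rule and the list of simple objects. By Lemma 6 and (T1), $\mathrm{KL}_k$ is a vertex and braided tensor category. Apply (T2) to $V$ in the product of $\mathrm{KL}_k$ with the category of Fock modules. This gives
$$(U_i\boxtimes U_j)\otimes F_{i+j}^{-m/2}\cong U_{i+j}\otimes F_{i+j}^{-m/2}.$$
So $U_i\boxtimes U_j\cong U_{i+j}$, and every $U_i$ is invertible.

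Tensoring with $U_{-i}$ is therefore an autoequivalence of $\mathrm{KL}_k$, and
$$\operatorname{Ext}^1(U_i,U_j)\cong\operatorname{Ext}^1(L,U_{j-i}).$$
Consider an extension $0\to U_{j-i}\to M\to L\to0$. Lift $\mathbf 1$ to an $\mathfrak{sl}_m$-invariant vector $w$ of generalized conformal weight $0$. All conformal weights of $M$ are nonnegative, so the positive modes kill $w$. By Lemma 6 with $\dim P=1$, the submodule generated by $w$ is simple, so it splits the extension.

Thus $\mathrm{KL}_k$ is semisimple. It is rigid because each object is a finite direct sum of invertible objects.

Finally, let $w$ be a homogeneous vector in any grading-restricted generalized $L$-module. The nonnegative modes generate a finite-dimensional space from $w$. Filtering that space by conformal weight shows that the submodule generated by $w$ has a finite filtration by modules as in Lemma 6. So this submodule lies in $\mathrm{KL}_k$. The whole module is then a sum of simple modules, hence a direct sum of modules $U_i$. $\square$

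## 5. Proof of Theorem B

We use the following standard results on the objects in the statement.

**(W1)** [KR, Wa, CMY1]. Let $\mathcal S$ be the $\beta\gamma$ vertex algebra, with $\beta,\gamma$ of weight $\frac12$. It is simple, and it has a Heisenberg field $p$ of level $-1$ for which $\beta,\gamma$ have charges $1,-1$. Its subspace of charge $i$ is $\mathcal S_i\cong F_i^{-1}\otimes\mathcal M_i$. The $\mathcal M_i$ lie in a vertex tensor category, with $\mathcal M_i\boxtimes\mathcal M_j\cong\mathcal M_{i+j}$.

**(W2)** [KW]. The algebra $W$ is strongly generated by the following even fields:

- a conformal vector of central charge $-(m+1)^2-1$;
- currents for $\mathfrak{sl}_m$ of level $k$, and a commuting current $J$ of level $\ell$, attached to $\frac1{m+2}\operatorname{diag}(-m,2,\dots,2,-m)$;
- $2m$ fields of weight $\frac32$, primary for the preceding fields, which form $\mathbb C^m\oplus(\mathbb C^m)^*$ with $J$-charges $1,-1$.

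By [ACKL, Theorem 3.1], any simple vertex algebra with such strong generators is isomorphic to $W$, compatibly with the currents and the conformal vector.

**(W3)** [Ar, KW]. For a dominant integral weight $\nu$ of $\mathfrak{sl}_{m+2}$, the reduction $H_\theta(L_{k-1}(\nu))$ is a simple highest weight module of the universal minimal $W$-algebra. Its highest weight for $\mathfrak{sl}_m\oplus\mathbb CJ$ is the restriction of $\nu$, and its lowest conformal weight is
$$\frac{(\nu,\nu+2\rho)}{m+1}-\frac{(\nu,\theta)}2 .$$
These data determine it.

**The coset.** In the simple vertex algebra $\mathcal X=V\otimes\mathcal S$, put
$$D=p-h,\qquad J=\frac{mp+2h}{m+2}.$$
These are commuting Heisenberg fields of levels $-\frac{m+2}2$ and $\ell$. By Proposition 3 and (W1), the subspace of $D$-charge $s$ is
$$\mathcal X_s=\bigoplus_iV_i\otimes\mathcal S_{i+s}=F_s^{-(m+2)/2}\otimes A_s,\qquad A_s=\bigoplus_iU_i\otimes F^\ell_{i-\ell s}\otimes\mathcal M_{i+s}.\tag{5}$$
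By (F2), the commutant $A=A_0$ of $D$ is a simple vertex algebra, and each $A_s$ is a simple $A$-module. By Theorem A and (W1), $A$ is a simple current extension of $L\otimes F_0^\ell\otimes\mathcal M$. Its central charge is $-(m+1)^2+1-2$. It contains the vectors
$$G_a^+=u_a\otimes\beta,\qquad G_a^-=v_a\otimes\gamma,$$
which are primary of weight $\frac32$ and transform as in (W2).

**Generation.** Let $\mathcal X'\subset\mathcal X_0$ be the subalgebra generated by $D$, $J$, $\mathfrak{sl}_m$ and the $G_a^\pm$. By Proposition 3, it contains $V_0\otimes\mathbf 1$. For $n\ge1$,
$$(G_1^+)_{(2-n)}G_1^-=k\,\mathbf 1\otimes\beta_{(-n)}\gamma+\sum_{r=0}^{n-1}u_1(1-n+r)v_1\otimes\beta_{(-r)}\gamma .$$
By induction on $n$, $\mathcal X'$ contains all $\mathbf 1\otimes\beta_{(-n)}\gamma$. These bilinears generate $\mathcal S_0$, by the monomial argument of Proposition 3. So $\mathcal X'\supset V_0\otimes\mathcal S_0$.

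Each $V_i\otimes\mathcal S_i$ is a simple $V_0\otimes\mathcal S_0$-module by (F2). For $i>0$ it contains the nonzero vector
$$\big((G_1^+)_{(-1)}\big)^i\mathbf 1=u_1(-1)^i\mathbf 1\otimes\beta_{(-1)}^i\mathbf 1\in\mathcal X'.$$
For $i<0$ use $G_1^-$ instead. Hence $\mathcal X'=\mathcal X_0$, and $A$ is generated by $\mathfrak{sl}_m$, $J$ and the $G_a^\pm$.

The singular part of the operator product of two fields $G$ has coefficients of integral weight at most $2$. The $i$-th summand of $A$ has lowest weight $\frac32|i|$, so these coefficients lie in $L\otimes F_0^\ell\otimes\mathcal M$. In weights at most $2$, $\mathcal M$ is spanned by its vacuum and its conformal vector. So the currents, the $G_a^\pm$ and the conformal vector of $A$ close under operator products, and therefore generate $A$ strongly. By (W2), $A\cong W$.

**Induced modules.** Put $Z_s=L\otimes F^\ell_{-\ell s}\otimes\mathcal M_s\subset A_s$. Form the induced module $A\boxtimes Z_s$ in the direct limit completion [CMY2]. By the fusion rules, it has the same multiplicity-free decomposition (5) as $A_s$. The action map $A\boxtimes Z_s\to A_s$ is surjective because $A_s$ is simple. Hence it is an isomorphism.

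The space $V_i\otimes\mathcal S_{i+s}$ has lowest weight $|i|+\frac12|i+s|$, which is minimal only at $i=0$. So the top of $A_s$ is one-dimensional and $\mathfrak{sl}_m$-trivial. By (5), it has
$$J\text{-charge }-\ell s,\qquad\text{conformal weight }\ \frac{|s|}2+\frac{s^2}{m+2}.\tag{6}$$

**Reductions.** Since $k-1=-\frac{(m+2)+1}2$, Theorem A applies to $\mathrm{KL}_{k-1}(\mathfrak{sl}_{m+2})$. A highest weight module $E$ in this category is indecomposable, hence simple. So $E=L_{k-1}(\nu)$, where either $\nu=s\omega_{m+1}$ with $s\ge0$, or $\nu=-s\omega_1$ with $s\le0$.

By (W3), $H_\theta(E)$ is the simple highest weight module with trivial $\mathfrak{sl}_m$-weight and the data (6). Therefore
$$H_\theta(E)\cong A_s\cong A\boxtimes Z_s.\qquad\square$$
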